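# Covariate shift without likelihood ratios: optimal regression over arbitrary function classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression over an arbitrary bounded function class when the target-to-source likelihood ratio is unknown. When this ratio is at most $B$, we prove that $n$ source labels and $n/B$ unlabeled target points are as useful as labels on those target points. The comparison holds up to universal constants for every class and every target, and the estimator has no tuning parameter. If the target distribution is known, the same guarantee holds when the source distribution is chosen adaptively from past responses. No propensity scores and no sequential complexity measure are needed, whereas kernel ridge regression can lose a further factor $B$. For unbounded ratios, we determine for every source-target pair with non-atomic target the best rate that a polynomial target learning curve can guarantee. For ratios with second moment at most $V^2$, we obtain the entropy rate in $L^1$ with effective sample size $n/V^2$, again without weights.

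## 1 Introduction

Regression methods are usually analyzed on the population that supplied the training data, and then used on a different one. A risk score fitted in one clinic is applied in another. A model fitted to the logs of a recommender is used to assess a new policy. In the second example the training population is not even fixed, because the recommender reacts to the responses it has already seen.

Under *covariate shift*, the source and target populations share a regression function but have different covariate distributions $P$ and $Q$. Ma, Pathak and Wainwright [14] studied this problem over a reproducing kernel Hilbert space (RKHS). When $dQ/dP\le B$, they showed that kernel ridge regression (KRR), tuned using only $B$, behaves up to a logarithm as if it had $n/B$ labeled target samples. Their proof rests on an ordering of covariance operators. They asked for a theory covering other classes, such as high-dimensional linear models and decision trees, and for results about a fixed pair $(P,Q)$.

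For a general class, neither standard tool gives such a theory. A change of measure turns a rate $n^{-\gamma}$ into $Bn^{-\gamma}$, which is much larger than $(B/n)^\gamma$. Importance weighting needs the likelihood ratio, which can be far harder to estimate than the regression function.

This leads to three questions. Is the effective sample size $n/B$ attainable for every class without the likelihood ratio? Does it survive adaptive data collection? What replaces it when the ratio is unbounded?

### 1.1 Contributions and overview

We answer these questions for every class $\mathcal F$ of functions bounded by one, with noise level $\sigma\ge1$. We assume no convexity, smoothness or entropy growth. Our benchmark is the *target learning curve* $\mathcal R_k$, which is essentially the minimax risk of denoising $k$ labeled points drawn from $Q$.

Theorem 1 gives an estimator with risk $O(\mathcal R_k)$ for $k\asymp n/B$. It uses the source data and at least $k$ unlabeled target points. It does not know $P$, $B$, $\sigma$ or the learning curve. Any fixed-design minimax bound thereby becomes a bound under covariate shift; Corollary 1 gives examples.

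Theorem 2 gives the same bound, for known $Q$, when an adversary chooses each source distribution after seeing all earlier data. Its proof rests on a *predictable envelope* (Lemma 1), which controls a function class along any sequence of points in terms of its behavior on i.i.d. samples.

Three lower bounds complement these results.

- Theorem 3 shows that both estimators match, up to universal constants, the worst-case risk of an oracle that knows $(P,Q)$. The only condition is that $\mathcal F$ have an uninformative covariate value.
- Theorem 4 shows that KRR can be sub-optimal by a factor $B$ under adaptive shift.
- Theorem 5 shows that order $n/B$ unlabeled points can be necessary, even for one-sparse linear regression.

We then allow unbounded ratios. Theorem 6 identifies the sharp way in which a learning curve transfers across a given pair $(P,Q)$. Theorem 7 treats ratios with bounded second moment.

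### 1.2 Related work

Importance weighting under covariate shift goes back to Shimodaira [20], with finite-sample bounds by Cortes et al. [6]. Sharp results without weights are known for kernel and linear models [14, 17, 22], for Hölder classes [16, 25], and for parametric models [7].

Xu et al. [23] obtain the effective sample size for compositional classes, up to logarithms, using true or estimated ratios. Yamamoto and Wainwright [24] avoid estimating the ratio and allow misspecification. Their bound pays for an auxiliary class, and their rates require a transform of the ratio to be smooth. The use of unlabeled target points to compare the two geometries of a class goes back at least to discrepancy minimization [15].

The closest result for unstructured classes is that of Amortila et al. [1], who treat finite classes with sup-norm misspecification. Applied to a sup-norm net, their bound already gives the $n/B$ scaling in terms of sup-norm entropy. That entropy ignores the shape of $Q$, and it is infinite for classes such as decision trees.

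For adaptively collected data, Bibaut et al. [2] and Zhan et al. [26] use known propensities and sequential empirical process theory. The bias behind Theorem 4 is of the kind studied by Lattimore [11]. Our adaptive model resembles noiseless classification with adversarial injections [8, 4], where potentials based on fresh draws from the clean distribution also appear. The potential in Lemma 1 is a random-playout relaxation in the sense of Rakhlin et al. [18].

Several ingredients are classical. Estimation by tests is due to Le Cam [12] and Birgé [3], and we use a coarse-to-fine version like that of Neykov [13]. The closest-pair test between convex sets is studied in [9]. Our coupling is approximate rejection sampling [5]. Lemma 4 is related to the empirical entropy arguments of [19, 27].

**Notation.** The symbols $c,c_0$ and the constants hidden in $\lesssim,\asymp$ are universal. We write $\|\cdot\|_\nu$ for the $L^2(\nu)$ norm, and identify a tuple of points with its empirical measure. A set is $\varepsilon$-*separated* if distinct elements are at distance at least $\varepsilon$. We ignore questions of measurability, which do not arise for countable $\mathcal F$.

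## 2 Background and problem formulation

### 2.1 Regression under covariate shift

Let $\mathcal F$ be a class of functions from $\mathcal X$ to $[-1,1]$. We observe
$$y_t=f^\star(x_t)+w_t,\qquad t=1,\dots,n,$$
where $f^\star\in\mathcal F$. Given the past and $x_t$, the noise satisfies $\mathbb E e^{\lambda w_t}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda$. We take $\sigma\ge1$; for smaller noise, our upper bounds apply with $\sigma=1$. The risk of an estimator is $\mathbb E\|\hat f-f^\star\|_Q^2$.

We consider two sampling models.

- **I.i.d. source.** The pairs $(x_t,y_t)$ are i.i.d. with $x_t\sim P$. Both $P$ and $Q$ are unknown. We also observe $m$ independent unlabeled draws from $Q$, with empirical measure $Q_m$.
- **Adaptive source.** Given the past, $x_t$ has a law $P_t$ that may depend arbitrarily on that past and on $f^\star$. The laws $P_t$ are never revealed. The target $Q$ is known.

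### 2.2 Conditions on source-target pairs

For $B>0$, define
$$\Delta_B(P,Q)=\sup_A\{Q(A)-BP(A)\}.$$
For $B\ge 1$, a source is *$B$-bounded* if $\Delta_B(P_t,Q)=0$ almost surely for all $t$, that is, if $dQ/dP_t\le B$. For instance, let $Q$ be the product of a context distribution and the uniform law on $K$ actions. Any bandit algorithm that plays each action with probability at least $1/(BK)$ is then a $B$-bounded adaptive source.

A source is *$V^2$-moment bounded* if $Q\ll P_t$ and $\mathbb E_{P_t}(dQ/dP_t)^2\le V^2$ almost surely for all $t$.

### 2.3 The target learning curve

For a tuple $S=(z_1,\dots,z_k)$, let
$$r(S,\tau)=\inf_{\hat\theta}\sup_{f\in\mathcal F}\ \mathbb E\,\frac1k\sum_{i=1}^k\big(\hat\theta_i-f(z_i)\big)^2,$$
where $\hat\theta$ is computed from independent observations $N(f(z_i),\tau^2)$. Set
$$R_k(\tau)=\mathbb E_{S\sim Q^k}\,r(S,\tau),\qquad \mathcal R_k=R_k(c_0\sigma)+\frac{\sigma^2}{k}.$$
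The universal constant $c_0$ is fixed in Section 5.1. The learning curve does not depend on the source, or on how $\mathcal F$ behaves outside a set of full $Q$-measure.

### 2.4 Tournament estimators

All our estimators have the same form. Fix a seminorm $\|\cdot\|$ in which $\mathcal F$ has diameter at most two. Put $L=50$, $\varepsilon_j=2^{-j}$ and $J=\lceil\log_2n\rceil$.

Let $\mathcal N_j$ be a maximal $\varepsilon_j$-separated subset of $\mathcal F$. The *cell* of $a\in\mathcal N_j$ is $C_a=\{f\in\mathcal F:\|f-a\|<\varepsilon_j\}$. Two points $a,b\in\mathcal N_j$ are *rivals* if $\|a-b\|\ge L\varepsilon_j$. For each pair of rivals, a test declares at most one of them to *beat* the other.

Start from any $\hat f_0\in\mathcal F$. At stage $j=1,\dots,J$, the *candidates* are the points of $\mathcal N_j$ within distance $3L\varepsilon_j$ of $\hat f_{j-1}$. Let $\hat f_j$ be a candidate that beats all its rivals among the candidates, or any candidate if there is none. The output is $\hat f=\hat f_J\in\mathcal F$.

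## 3 Analysis for bounded likelihood ratios

### 3.1 Independent sources

Take $\|\cdot\|=\|\cdot\|_{Q_m}$. Let $K_a\subset\mathbb R^n$ be the closed convex hull of $\{(f(x_1),\dots,f(x_n)):f\in C_a\}$. For rivals $a,b$, choose a closest pair $(p_a,p_b)\in K_a\times K_b$. Say that $a$ beats $b$ if the response vector is strictly closer to $p_a$ than to $p_b$. Call the resulting estimator $\hat f_{\rm hull}$.

**Theorem 1.** *For every class $\mathcal F$, every $B$-bounded i.i.d. source, and every integer $1\le k\le\min\{m,n/(4B)\}$,*
$$\sup_{f^\star\in\mathcal F}\mathbb E\|\hat f_{\rm hull}-f^\star\|_Q^2\le c\,\mathcal R_k .$$

The proof is in Section 5.2. The source sample contains a hidden subsample of $k$ draws from $Q$. The estimator need not find it, because further coordinates can only increase the distance between two convex hulls.

### 3.2 Adaptive sources

Under adaptive sampling this argument fails. The direction $p_b-p_a$ depends on later covariates, and hence on the noise. We must instead decide whether to use each observation before seeing its response. The following construction provides such a rule.

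Let $\mathcal U$ be a class of functions with values in $[0,4]$, and let $z_1,z_2,\dots$ be i.i.d. For an integer $\ell\ge1$ and a finite sequence $h$ of points, define
$$\omega(\ell)=\mathbb E\sup_{u\in\mathcal U}\frac1\ell\sum_{i=1}^\ell u(z_i),\qquad \Phi(h)=\mathbb E\sup_{u\in\mathcal U}\Big\{\sum_{x\in h}u(x)+\sum_{i=1}^{\ell-1}u(z_i)\Big\}.$$
Let $e(h,x)$ be the increase in $\Phi$ when $x$ is appended to $h$.

**Lemma 1 (Predictable envelope).** *For every $h$, we have $e(h,\cdot)\ge0$ and $\mathbb E\,e(h,z_1)\le\omega(\ell)$. For every sequence $x_1,\dots,x_s$,*
$$\sup_{u\in\mathcal U}\sum_{i=1}^su(x_i)\le\ell\,\omega(\ell)+\sum_{i=1}^se\big((x_1,\dots,x_{i-1}),x_i\big).$$

Thus $e$ can replace the pointwise envelope $\sup_u u(x)$, at an additive cost that does not grow with $s$. Its mean can be small even when the pointwise envelope is large everywhere.

Now take $\|\cdot\|=\|\cdot\|_Q$. For rivals $a,b$ at scale $\varepsilon$, put $g=b-a$, let $z_i\sim Q$, and set
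$$\mathcal U=\{(f-a)^2:f\in C_a\}\cup\{(f-b)^2:f\in C_b\}.$$
Let $\ell$ be the least integer with $\omega(\ell)\le6\varepsilon^2$. If there is none, neither rival wins.

Process the data in order, writing $h_t$ for the points kept before time $t$. Keep $x_t$ if
$$e(h_t,x_t)\le g^2(x_t)/16,$$
and let $I_t=I_t(x_t)$ indicate this event. Define
$$T=\sum_{t=1}^nI_t\,g(x_t)\Big(y_t-\frac{a(x_t)+b(x_t)}2\Big).\tag{1}$$
Then $a$ beats $b$ if $T<0$, and $b$ beats $a$ if $T>0$. Call the resulting estimator $\hat f_{\rm env}$. It uses neither $B$ nor $\sigma$.

**Theorem 2.** *For every class $\mathcal F$, every $f^\star\in\mathcal F$, every $B$-bounded adaptive source, and every integer $1\le k\le n/(4B)$,*
$$\mathbb E\|\hat f_{\rm env}-f^\star\|_Q^2\le c\,\mathcal R_k .$$

Lemma 1 and Theorem 2 are proved in Section 5.3.

**Corollary 1 (Specific classes).** *Let $n\ge4B$, and in the i.i.d. model let $m\ge n/B$. Up to a universal constant, the risks in Theorems 1 and 2 are at most:*

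*(a) $\displaystyle\inf_{\delta>0}\Big\{\delta^2+\frac{\sigma^2B}n\Big(1+\sum_j\frac{\mu_j}{\mu_j+\delta^2}\Big)\Big\}$ for the unit ball of an RKHS whose kernel is bounded by one and has eigenvalues $\mu_j$ in $L^2(Q)$;*

*(b) $\sigma^2Bs\log(ed/s)/n$ for $s$-sparse linear functions of $d$ features that are bounded by one;*

*(c) $\sigma^2Bs\log(dn)/n$ for decision trees on $\mathbb R^d$ with $s$ leaves, axis-aligned splits and values in $[-1,1]$;*

*(d) $(\sigma^2B/n)^{2/(2+p)}$, for any $p>0$, if on samples from $Q$ the empirical $L^2$ covering numbers at each radius $\delta\le1$ are at most $\exp(\delta^{-p})$.*

*Proof.* Take $k=\lfloor n/(4B)\rfloor$. For (a), fixed-design ridge regression gives
$$r(S,\tau)\le\delta^2+\frac{\tau^2}{k}\operatorname{tr}\big[\hat\Sigma(\hat\Sigma+\delta^2I)^{-1}\big],$$
where $\hat\Sigma$ is the empirical covariance operator. The trace is concave in $\hat\Sigma$, so Jensen's inequality applies.

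For (b) and (c), least squares over a union of $N$ subspaces of dimension at most $s$ has risk $O(\tau^2(s+\log N)/k)$ [10, Chapter 4]. Here $N\le\binom ds$ and $N\le(2dk^2)^s$, respectively.

For (d), least squares over a $\delta$-cover has risk $O(\delta^2+\tau^2\delta^{-p}/k)$, and we optimize over $\delta$. ∎

In our noise regime, part (a) is Theorem 1 of [14] without the logarithm and without knowledge of $B$. Part (b) needs no condition on the design.

### 3.3 Lower bounds for every class

Call $x_0$ a *null point* if every $f\in\mathcal F$ vanishes there. Some such point is needed for a lower bound, since constant functions, for example, are unaffected by covariate shift.

Given a null point, the source $P=Q/B+(1-1/B)\delta_{x_0}$ supplies at most $2n/B$ informative samples with probability at least $1/2$. So for every $Q$, no estimator has worst-case risk below half the minimax risk for $\lfloor2n/B\rfloor$ labeled draws from $Q$.

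In the worst case over pairs, our bounds are exact up to constants. For an i.i.d. source with $N(0,\sigma^2)$ noise, define
$$\mathfrak M(n,B)=\sup_{(P,Q):\,Q\le BP}\ \inf_{\hat f}\ \sup_{f^\star\in\mathcal F}\mathbb E\|\hat f-f^\star\|_Q^2 .$$
The estimator in this definition may depend on $P$ and $Q$.

**Theorem 3.** *Suppose that $\mathcal F$ has a null point and $n\ge4B$. Then*
$$\mathfrak M(n,B)\asymp\mathfrak M(\lceil n/B\rceil,1).$$
*Moreover, $\hat f_{\rm hull}$ with $m\ge n/B$ has risk at most $c\,\mathfrak M(n,B)$ under every $B$-bounded i.i.d. source. So does $\hat f_{\rm env}$ under every $B$-bounded adaptive source.*

Appendix A contains the proof. In this minimax sense, neither ignorance of the likelihood ratio nor adaptivity costs more than a constant.

For a fixed $Q$, the fixed-design benchmark cannot in general be replaced by the random-design minimax risk. Let $Q$ be uniform on $N^2$ points, and let $\mathcal F$ consist of the binary functions that are constant outside $N$ points. For large $N$, a few target labels give small risk.

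Now let $A$ be a random set of size $N$, let $P=(Q+\mathrm{Unif}(A))/2$, and let $f^\star$ be $\mathbf 1_A$ or $1-\mathbf 1_A$. As $N\to\infty$ with $n$ fixed, the data in both cases are close in total variation to uniform covariates with independent fair binary means. So although $B=2$, an estimator that does not know $P$ has risk bounded away from zero.

### 3.4 Kernel ridge regression is sub-optimal under adaptive shift

Let $\hat f_\lambda$ minimize $\frac1n\sum_t(y_t-f(x_t))^2+\lambda\|f\|_{\mathcal H}^2$ over an RKHS $\mathcal H$.

**Theorem 4.** *Let $B\ge8$ be an integer dividing $n$. There are a linear kernel bounded by one and a target $Q$ such that the unit ball $\mathcal F$ has $\mathcal R_k\lesssim\sigma^2/k$ for all $k$, and the following holds. For every $\lambda>0$, some $f^\star\in\mathcal F$ and some $B$-bounded adaptive source with Gaussian noise give*
$$\mathbb E\|\hat f_\lambda-f^\star\|_Q^2\ge c\min\{1,\sigma^2B^2/n\}.$$

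The construction is in Appendix B. On the same instances, $\hat f_{\rm env}$ has risk $O(\sigma^2B/n)$.

### 3.5 Target covariates are needed

With i.i.d. data, suitably tuned KRR needs no target sample [14]. This does not extend to general classes.

**Theorem 5.** *Let $m\ge1$ and $B\ge2$ be integers, and put $k=mB^2$, $n=4kB$ and $\sigma=1$. There are a class of one-sparse linear functions, an i.i.d. source $P$, and a finite family of targets $Q\le BP$, each with $\mathcal R_k\lesssim1/k$, with the following property. Every estimator that knows $P$ and sees $m$ unlabeled target points has worst-case risk at least $cB/k$.*

See Appendix C. The loss is a factor $\sqrt{k/m}$, so the requirement $m\ge k$ in Theorem 1 cannot be weakened in order.

## 4 Unbounded likelihood ratios

The same estimators apply to any pair $(P,Q)$, even when $Q$ has a singular part. For $\gamma\in(0,1]$, define
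$$\psi_\gamma(P,Q)=\min\Big\{1,\ \inf_{B\ge1}\big[(B/n)^\gamma+\Delta_B(P,Q)\big]\Big\}.$$

**Theorem 6.** *(a) Replace $B$-boundedness by the condition that $\Delta_B(P_t,Q)\le\Delta$ almost surely for all $t$. Then Theorems 1 and 2 hold with right-hand side $c(\mathcal R_k+\Delta)$.*

*(b) Let $\sigma=1$, $n\ge2$ and $\gamma\in(0,1]$. For every pair $(P,Q)$ with $Q$ non-atomic, there is a finite class with $\mathcal R_k\lesssim k^{-\gamma}$ for all $k$ on which every estimator, even one that knows $(P,Q)$, has worst-case risk at least $\psi_\gamma(P,Q)/16$.*

Part (a) is proved in Section 5 and part (b) in Appendix D. Since the estimators do not use $B$, we may optimize part (a) over it. If $\mathcal R_k\lesssim k^{-\gamma}$ and $m\ge n$, this gives risk $O(\psi_\gamma(P,Q))$. Hence $\psi_\gamma(P,Q)$ is exactly the rate that this learning curve guarantees, pair by pair.

**Corollary 2.** *Let $\sigma=1$, $m\ge n$ and $2\le V^2\le n$. Over $V^2$-moment bounded sources and classes with $\mathcal R_k\lesssim k^{-\gamma}$, the worst-case minimax risk has order $\psi_0=(V^2/n)^{\gamma/(1+\gamma)}$.*

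*Proof.* With $\rho=dQ/dP$, we have $\Delta_B=\mathbb E_P(\rho-B)_+\le V^2/(4B)$. Taking $B=V^2/\psi_0$ gives the upper bound.

For the lower bound, let $Q$ be uniform on $[0,1]$. Let $\rho$ equal $V^2/\psi_0$ on a set of $Q$-mass $\psi_0/2$, and be constant elsewhere. Then $\mathbb E_P\rho^2\le V^2/2+1\le V^2$. If $B\le V^2/(2\psi_0)$, then $\Delta_B\ge\psi_0/4$. Otherwise $(B/n)^\gamma\ge\psi_0/2$. Now apply Theorem 6(b). ∎

The faster $L^2$ rate in Theorem 4 of [14], with effective sample size $n/V^2$, therefore needs structure beyond the learning curve. In that paper it comes from bounded eigenfunctions. In $L^1$, an entropy bound is enough.

**Theorem 7.** *Let $H\ge1$ be non-increasing. Suppose that for every probability measure $\nu$, every $\varepsilon$-separated subset of $\mathcal F$ in $L^1(\nu)$ has at most $e^{H(\varepsilon)}$ elements. There is an estimator, depending only on $\mathcal F$ and $Q$, such that under every $V^2$-moment bounded adaptive source,*
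$$\mathbb E\|\hat f-f^\star\|_{L^1(Q)}^2\le c\inf_{\delta>0}\Big\{\delta^2+\frac{\sigma^2V^2H(\delta)}n\Big\}.$$

The proof is in Section 5.4. The diluted source of Section 3.3 with $B=V^2$ is $V^2$-moment bounded, so the effective sample size $n/V^2$ cannot be improved.

## 5 Proofs

Section 5.1 collects the tools shared by the upper bounds. Sections 5.2 and 5.3 prove Theorems 1 and 2 in the general form of Theorem 6(a).

### 5.1 Tournaments and local geometry

Choose $a_j^\star\in\mathcal N_j$ whose cell contains $f^\star$, and put
$$\mathcal B_j=\{b\in\mathcal N_j:\|b-f^\star\|\le(6L-1)\varepsilon_j\}.$$
Let $\mathcal E_j$ be the event that $a_j^\star$ fails to beat some rival in $\mathcal B_j$.

**Lemma 2.** *Let $k\le n$. If $\mathbb P(\mathcal E_j)\le4e^{-k\varepsilon_j^2/\sigma^2}$ whenever $\varepsilon_j>\delta$, then $\mathbb E\|\hat f-f^\star\|^2\lesssim\delta^2+\sigma^2/k$.*

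*Proof.* Suppose that none of $\mathcal E_1,\dots,\mathcal E_j$ occurs. We claim that $\|\hat f_i-f^\star\|\le(L+1)\varepsilon_i$ for $i\le j$. This holds for $i=0$.

If it holds for $i-1$, then $a_i^\star$ is within $(2L+3)\varepsilon_i$ of $\hat f_{i-1}$, so it is a candidate. Every candidate is within $(5L+2)\varepsilon_i$ of $f^\star$, and so lies in $\mathcal B_i$. Thus $a_i^\star$ beats all its rivals among the candidates, and by construction so does $\hat f_i$. The two cannot be rivals, which proves the claim.

Later stages move the estimate by at most $3L\varepsilon_j$ in total, so $\|\hat f-f^\star\|\le5L\varepsilon_j$. Taking the largest such $j$ gives
$$\|\hat f-f^\star\|^2\le100L^2\Big(\varepsilon_J^2+\sum_{j\le J}\varepsilon_j^2\mathbf 1_{\mathcal E_j}\Big).$$
Take expectations and use $\sum_j\varepsilon_j^2e^{-k\varepsilon_j^2/\sigma^2}\lesssim\sigma^2/k$. ∎

From now on, fix
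$$\eta=\frac1{504L^2},\qquad c_0=\frac{100}\eta,\qquad\tau=c_0\sigma.$$
The definition of $r$ is used to bound packings only through the next lemma.

**Lemma 3.** *Let $U$ be a tuple of $\ell$ points. In $\|\cdot\|_U$, suppose that $f_1,\dots,f_M\in\mathcal F$ are $s$-separated and lie within $\beta$ of some $f^\circ\in\mathcal F$. If $s^2>8r(U,\tau)$, then $M\le4\exp(\ell\beta^2/\tau^2)$.*

*Proof.* The divergence from the law under $f_i$ to the law under $f^\circ$ is at most $\ell\beta^2/(2\tau^2)$. For $M\ge2$, Fano's inequality [21, Chapter 15] gives
$$r(U,\tau)\ge\frac{s^2}4\Big(1-\frac{\ell\beta^2/(2\tau^2)+\log2}{\log M}\Big).$$
The bracket must therefore be below $1/2$. ∎

**Lemma 4.** *Fix $f^\circ\in\mathcal F$ and let $S\sim Q^k$. Let $\nu$ be either $Q$ or an independent empirical measure $Q_m$ with $m\ge k$. There is a random variable $\delta$, with $\mathbb E\delta^2\lesssim\mathcal R_k$, such that the following hold.*

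*(a) For $\mu\in\{S,Q\}$ and all $f\in\mathcal F$, we have $\|f-f^\circ\|_\mu^2\le2\|f-f^\circ\|_\nu^2+\delta^2$.*

*(b) For $\varepsilon>\delta$ and all $f,g$ in the ball $\{f\in\mathcal F:\|f-f^\circ\|_\nu\le6L\varepsilon\}$,*
$$\big|\|f-g\|_S^2-\|f-g\|_\nu^2\big|\le\varepsilon^2/2 .$$

*(c) For $\varepsilon>\delta$, every subset of this ball that is $\varepsilon$-separated in $\|\cdot\|_\nu$ has at most $4e^{k\varepsilon^2/\sigma^2}$ elements.*

*Proof.* For probability measures $\mu,\nu$, define
$$D(\mu,\nu)=\sup_{f,g\in\mathcal F}\Big\{\big|\|f-g\|_\mu^2-\|f-g\|_\nu^2\big|-\eta\int\big[(f-f^\circ)^2+(g-f^\circ)^2\big]\,d(\mu+\nu)\Big\}.$$
This is non-negative and jointly convex in $(\mu,\nu)$.

*Step 1: two samples of equal size.* Let $S'=(z_i')$ be an independent copy of $S=(z_i)$, and let $U$ be the pooled tuple. Swapping $z_i$ and $z_i'$ according to independent signs $\xi_i$ shows that $D(S,S')$ has the same law as
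$$\tilde D=\sup_{f,g}\Big\{|Z(f-g)|-2\eta\big(\|f-f^\circ\|_U^2+\|g-f^\circ\|_U^2\big)\Big\},$$
where $Z(h)=\frac1k\sum_i\xi_i\big(h^2(z_i)-h^2(z_i')\big)$.

Condition on $U$. Put $\beta_0^2=9(64/\eta)^2r(U,\tau)+1/k$, and fix $\beta\ge\beta_0$. Let $\Psi(\beta)$ be the supremum of $|Z(f-g)|$ over $f,g$ within $\beta$ of $f^\circ$ in $\|\cdot\|_U$. Note that $\Psi(\beta)\le8\beta^2$.

By Lemma 3, this ball has an $(\eta\beta/64)$-net with at most $4e^{2k\beta^2/\tau^2}$ points. Replacing $h=f-g$ by the corresponding difference $h'$ of net points changes $Z$ by at most
$$2\|h-h'\|_U\|h+h'\|_U\le\eta\beta^2/4 .$$
Since $|h'|\le2$ and $\|h'\|_U\le2\beta$, the squared coefficients of $Z(h')$ sum to at most $32\beta^2/k$. Hoeffding's inequality, a union bound and $\tau\ge100/\eta$ give
$$\mathbb P_\xi\big(\Psi(\beta)>\eta\beta^2/2\big)\le32\exp\Big(\frac{4k\beta^2}{\tau^2}-\frac{\eta^2k\beta^2}{1024}\Big)\le32\exp\Big(-\frac{\eta^2k\beta^2}{2048}\Big).$$

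Let $\beta_j=2^j\beta_0$. If the larger of $\|f-f^\circ\|_U$ and $\|g-f^\circ\|_U$ lies in $(\beta_{j-1},\beta_j]$, the penalty in $\tilde D$ is at least $\eta\beta_j^2/2$. Hence
$$\mathbb E_\xi\tilde D\le8\beta_0^2+\sum_{j\ge1}256\beta_j^2e^{-\eta^2k\beta_j^2/2048}\lesssim r(U,\tau)+\frac1k .$$
Estimating the two halves separately gives $r(U,\tau)\le(r(S,\tau)+r(S',\tau))/2$. Therefore $\mathbb ED(S,S')\lesssim\mathcal R_k$.

*Step 2: conclusion.* The measure $Q$ is the mean of an empirical measure, and $Q_m$ is the average of its subsamples of size $k$. By convexity, both $\mathbb ED(S,\nu)$ and $\mathbb ED(Q,\nu)$ are at most $\mathbb ED(S,S')$. Define
$$\delta^2=16\big(D(S,\nu)+D(Q,\nu)+r(S,\tau)\big).$$

Taking $g=f^\circ$ in the definition of $D$ gives
$$(1-\eta)\|f-f^\circ\|_\mu^2\le(1+\eta)\|f-f^\circ\|_\nu^2+D(\mu,\nu),\tag{2}$$
which proves (a).

For (b), put $\beta=6L\varepsilon$, so that $D(S,\nu)\le\varepsilon^2/14=\eta\beta^2$. By (2), every $f$ in the ball has $\|f-f^\circ\|_S^2\le2\beta^2$. The difference in (b) is then at most $7\eta\beta^2=\varepsilon^2/2$.

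For (c), part (b) shows that the set has squared separation at least $\varepsilon^2/2>8r(S,\tau)$ on $S$. Lemma 3 bounds its size by $4\exp(72L^2k\varepsilon^2/\tau^2)\le4e^{k\varepsilon^2/\sigma^2}$. ∎

### 5.2 Proof of Theorem 1

We may take $\Delta=\Delta_B(P,Q)$. We may also assume $\Delta\le1/2$, since the loss is at most four.

**The hidden subsample.** The measure $\mu=Q\wedge BP$ has mass $1-\Delta$. For the analysis only, mark each $x_t$ independently with probability $\frac{d\mu}{B\,dP}(x_t)$. The marked points are i.i.d. from $\mu/(1-\Delta)$. Their number is binomial with mean at least $2k$, so by Chebyshev's inequality it is below $k$ with probability at most $2/k$.

Take the first $k$ marked points, completing the list with fresh draws from the same law if necessary. Replace each of them independently, with probability $\Delta$, by a draw from $(Q-\mu)/\Delta$. This yields a tuple $S\sim Q^k$ that is independent of $Q_m$. The fraction $\varphi$ of its entries that are not source points satisfies $\mathbb E\varphi\le\Delta+2/k$.

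**The tests.** Condition on all covariates and on this auxiliary randomness. The noise variables remain independent and sub-Gaussian. Take $\delta$ from Lemma 4 with $f^\circ=f^\star$ and $\nu=Q_m$.

Let $\varepsilon=\varepsilon_j>\delta+\sqrt\varphi$, let $a=a_j^\star$, and let $b\in\mathcal B_j$ be a rival of $a$. Both cells lie in the ball of Lemma 4. So in $\|\cdot\|_S$, each cell is within $2\varepsilon$ of its center, and the centers are at least $(L-1)\varepsilon$ apart. For $f$ and $g$ in the respective convex hulls, we get $\|f-g\|_S\ge(L-5)\varepsilon$. Since $|f-g|\le2$,
$$\sum_{t=1}^n(f-g)^2(x_t)\ge k\big((L-5)^2\varepsilon^2-4\varphi\big)\ge16k\varepsilon^2 .$$

Thus $d=\|p_b-p_a\|_2$ satisfies $d^2\ge16k\varepsilon^2$. Put $v=(p_b-p_a)/d$. The vector $\theta^\star=(f^\star(x_t))_t$ lies in $K_a$, and $p_a$ is the projection of $p_b$ onto $K_a$. Hence $\langle\theta^\star-p_a,v\rangle\le0$.

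If $a$ fails to beat $b$, then $\langle w,v\rangle\ge d/2$. This has probability at most $e^{-d^2/(8\sigma^2)}\le e^{-2k\varepsilon^2/\sigma^2}$.

**Conclusion.** By Lemma 4(c), the conditional probability of $\mathcal E_j$ is at most $4e^{-k\varepsilon^2/\sigma^2}$. Applying Lemma 2 conditionally gives
$$\mathbb E\|\hat f-f^\star\|_{Q_m}^2\lesssim\mathbb E\delta^2+\mathbb E\varphi+\sigma^2/k\lesssim\mathcal R_k+\Delta .$$
Since $\hat f\in\mathcal F$, Lemma 4(a) transfers this bound to $\|\cdot\|_Q$. ∎

### 5.3 Proof of Theorem 2

We use Lemma 1 and the following tail bound. Both are proved at the end of this subsection.

**Lemma 5.** *Let $|g|\le2$, and let $I_t\in\{0,1\}$ be determined by the past and $x_t$. Suppose that $\mathbb E[I_tg^2(x_t)\mid\text{past}]\ge v$ for all $t$. Put $W=\sum_tI_tg(x_t)w_t$ and $G=\sum_tI_tg^2(x_t)$. Then*
$$\mathbb P(W-G/4\ge-s)\le\exp\Big(\frac s{4\sigma^2}-\frac{nv}{64\sigma^2}\Big).$$

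Apply Lemma 4 with $\nu=Q$, and let $\bar\delta^2=\Delta+\sup_{f^\circ}\mathbb E\delta^2$. Then $\bar\delta^2\lesssim\Delta+\mathcal R_k$. Fix $\varepsilon=\varepsilon_j>\bar\delta$. The set $\mathcal B_j$ is deterministic, and $\delta<\varepsilon$ has positive probability. So Lemma 4(c) gives $|\mathcal B_j|\le4e^{k\varepsilon^2/\sigma^2}$.

Let $b\in\mathcal B_j$ be a rival of $a=a_j^\star$. Applying Lemma 4(a) with centers $a$ and $b$ gives $\omega(k)\le2(2\varepsilon^2+\bar\delta^2)\le6\varepsilon^2$. Therefore the integer $\ell$ in the test exists and satisfies $\ell\le k$.

**The kept points carry signal.** A rejected point has $g^2<16e(h_t,\cdot)$. By Lemma 1,
$$\mathbb E_Q[g^2I_t]\ge\|g\|_Q^2-16\,\omega(\ell)\ge(L^2-96)\varepsilon^2 .$$
Any function $0\le\phi\le4$ satisfies $\mathbb E_Q\phi\le B\,\mathbb E_{P_t}\phi+4\Delta$. Hence
$$\mathbb E_{P_t}[g^2I_t]\ge(L^2-100)\varepsilon^2/B\ge80\varepsilon^2/B .$$

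**The kept points carry little bias.** Since $(f^\star-a)^2\in\mathcal U$, Lemma 1 applied to the kept sequence gives
$$\sum_tI_t(f^\star-a)^2(x_t)\le6k\varepsilon^2+G/16 .$$
Using $g(f^\star-a)\le g^2/8+2(f^\star-a)^2$, we obtain
$$T=W-\frac G2+\sum_tI_t\,g(x_t)(f^\star-a)(x_t)\le W-\frac G4+12k\varepsilon^2 .\tag{3}$$

Since $n\ge4kB$, Lemma 5 gives $\mathbb P(T\ge0)\le e^{(3-5)k\varepsilon^2/\sigma^2}$. A union bound over $\mathcal B_j$ and Lemma 2 complete the proof. ∎

**Proof of Lemma 1.** Non-negativity of $e$ follows from $u\ge0$. Put
$$Y=\sup_u\Big\{\sum_{x\in h}u(x)+\sum_{i\le\ell}u(z_i)\Big\},$$
and let $Y_{-i}$ be the same supremum with $z_i$ omitted. By symmetry, $\mathbb E\,e(h,z_1)=\mathbb E(Y-Y_{-i})$ for each $i$.

If $u$ attains $Y$ to within $\kappa$, then $Y-Y_{-i}\le u(z_i)+\kappa$ for all $i$ simultaneously. Summing and letting $\kappa\to0$ gives
$$\sum_{i\le\ell}(Y-Y_{-i})\le\sup_u\sum_{i\le\ell}u(z_i).$$
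Taking expectations yields $\mathbb E\,e(h,z_1)\le\omega(\ell)$.

Finally, $\sup_u\sum_iu(x_i)\le\Phi(x_1,\dots,x_s)$. The right side equals $\Phi(\emptyset)$ plus the sum of the increments, and $\Phi(\emptyset)\le\ell\,\omega(\ell)$. ∎

**Proof of Lemma 5.** Take $\lambda=1/(4\sigma^2)$. Given the past and $x_t$,
$$\mathbb E\,e^{\lambda I_t(g(x_t)w_t-g^2(x_t)/4)}\le e^{-I_tg^2(x_t)/(32\sigma^2)}\le1-\frac{I_tg^2(x_t)}{64\sigma^2},$$
where the last step uses $g^2\le4\sigma^2$. Averaging over $x_t$ and iterating gives $\mathbb Ee^{\lambda(W-G/4)}\le e^{-nv/(64\sigma^2)}$. Now apply Markov's inequality. ∎

### 5.4 Proof of Theorem 7

**The estimator.** Run the tournament in the $L^1(Q)$ norm. For rivals $a,b$ at scale $\varepsilon$, put $g=b-a$ and $\pi=\min\{1,\varepsilon/|g|\}$. Use Lemma 1 on pairs $(z,\zeta)$, where $z\sim Q$ and $\zeta\sim\mathrm{Bernoulli}(\pi(z))$, with the class
$$\mathcal U=\big\{(z,\zeta)\mapsto\zeta\,|g(z)|\,|f(z)-a'(z)|\ :\ a'\in\{a,b\},\ f\in C_{a'}\big\}.$$
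Let $\ell$ be the least integer with $\omega(\ell)\le8\varepsilon^2$; if there is none, neither rival wins. Keep $x_t$, recording it as $(x_t,1)$, if $e(h_t,(x_t,1))\le g^2(x_t)/4$. Decide by the sign of (1).

Let $k=\lfloor n/(4V^2)\rfloor$. The theorem is trivial if $k=0$. Fix $\delta>0$ and a scale $\varepsilon=\varepsilon_j\ge\delta$ with $k\varepsilon^2\ge192L\sigma^2H(\delta)$. Let $b\in\mathcal B_j$ be a rival of $a=a_j^\star$, so that $\mathbb E_Q|g|\le6L\varepsilon$.

**Bounding $\omega(k)$.** Put $v_i=\zeta_i|g(z_i)|$. Then $\mathbb E[v_i\mid z_i]\le\varepsilon$ and $\mathbb Ev_i^2\le6L\varepsilon^2$. In particular, every function in $\mathcal U$ has mean at most $\varepsilon^2$.

Treat the two cells separately. Symmetrize, and take an $\varepsilon$-net of $\mathcal F$ in $L^1(\nu)$ for $\nu\propto\sum_iv_i\delta_{z_i}$. The maximal inequality for finitely many sub-Gaussian variables gives
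$$\frac{\omega(k)}2\le\varepsilon^2+\frac2k\,\mathbb E\Big[\varepsilon\sum_iv_i+2\Big(2H(\varepsilon)\sum_iv_i^2\Big)^{1/2}\Big]\le3\varepsilon^2+4\varepsilon\sqrt{\frac{12LH(\varepsilon)}k}\le4\varepsilon^2 .$$
Hence $\ell\le k$.

**Signal and bias.** A rejected point $x$ with $|g(x)|\ge\varepsilon$ satisfies $|g(x)|<4\pi(x)e(h_t,(x,1))/\varepsilon$. By Lemma 1, $\mathbb E_Q[|g|(1-I_t)]\le33\varepsilon$. Thus $\mathbb E_Q[|g|I_t]\ge17\varepsilon$, and the Cauchy–Schwarz inequality gives $\mathbb E_{P_t}[g^2I_t]\ge289\varepsilon^2/V^2$.

Lemma 1 also bounds the bias sum in (3) by $8k\varepsilon^2+G/4$. So $T\le W-G/4+8k\varepsilon^2$, and Lemma 5 gives $\mathbb P(T\ge0)\le e^{-2k\varepsilon^2/\sigma^2}$.

Finally, $|\mathcal B_j|\le e^{H(\varepsilon)}\le e^{k\varepsilon^2/\sigma^2}$. Lemma 2 now bounds the risk by a constant multiple of $\delta^2+\sigma^2H(\delta)/k$. ∎

## 6 Discussion

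For well-specified bounded regression, the effective sample size $n/B$ does not depend on Hilbert structure, on knowledge of the likelihood ratio, or on independent sampling. For general classes it does require information about the target covariates.

Several questions remain open. Our estimators search over nets and are not computationally efficient. Theorem 2 assumes that $Q$ is known, and we do not know whether $O(n/B)$ unlabeled points suffice for adaptive sources. Our bounds do not improve when the noise is much smaller than the range of the class. Finally, Theorem 6 is sharp over all classes with a given learning curve, but a particular class may permit extrapolation and hence faster rates.

## A Proof of Theorem 3

Let $k=\lfloor n/(4B)\rfloor$. Let $(n',B')$ be either $(n,B)$ or $(\lceil n/B\rceil,1)$, so that $4k\le n'/B'\le8k$. Write $\mathfrak M=\mathfrak M(n',B')$.

For a tuple $U$ and $q\in(0,1]$, consider the $B'$-bounded pair
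$$Q'=qU+(1-q)\delta_{x_0},\qquad P'=Q'/B'+(1-1/B')\delta_{x_0}.$$
For $f,g\in\mathcal F$, we have $\|f-g\|_{Q'}^2=q\|f-g\|_U^2$. The divergence between the corresponding laws of the data is at most $4kq\|f-g\|_U^2/\sigma^2$.

First take $q=1/(8c_0^2)$. The proof of Lemma 3 then shows that, for tuples with $\ell\ge k$, the lemma holds with $r(U,\tau)$ replaced by $\mathfrak M/q$. Lemma 4 uses only $\ell\in\{k,2k\}$. So Theorems 1 and 2 hold for this $k$ with $\mathcal R_k$ replaced by $\mathfrak M+\sigma^2/k$.

Next let $d=\sup_{f,g,x}|f(x)-g(x)|$, which we may assume is positive. Choose $f,g,x$ with $s=|f(x)-g(x)|\ge d/2$. Take $U=(x)$ and $q=\min\{1,\sigma^2/(8ks^2)\}$. The divergence is at most $1/2$, so the two-point bound gives
$$\mathfrak M\ge qs^2/16\gtrsim\min\{d^2,\sigma^2/k\}.$$

Our estimators lie in $\mathcal F$, so their risk is also at most $d^2$. Their risk is therefore $O(\mathfrak M)$. This holds in either sampling problem and for either choice of $\mathfrak M$, which proves all the claims. ∎

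## B Proof of Theorem 4

Put $k=n/B$, $d=B-6$ and $\Lambda=n\lambda$. Let $\mathcal X$ be the unit ball of $\mathbb R^{d+1}$, with basis $e_0,\dots,e_d$ and the linear kernel. Let $Q=\delta_{e_0}$. The sample mean gives $R_\ell(\tau)\le\tau^2/\ell$ for every $\ell$. The KRR coefficient vector is
$$\hat\theta=\Big(\sum_tx_tx_t^\top+\Lambda I\Big)^{-1}\sum_ty_tx_t .$$

In each round, the source independently outputs $e_0$ with probability $1/B$. Otherwise it outputs the next item of a schedule. Such a source is $B$-bounded. The number $N$ of rounds of the first kind satisfies $N\le4k$ with probability at least $3/4$.

*Case $\Lambda>k$.* Take $\theta^\star=e_0$ and a schedule of zeros. When $N\le4k$, the conditional bias has size $\Lambda/(N+\Lambda)\ge1/5$.

*Case $\Lambda\le k$.* Take $\theta^\star=0$. The schedule begins with $k$ copies of each of $e_1,\dots,e_d$. Let $\zeta\sim N(0,\sigma^2kI_d)$ be the sum of $y_tx_t$ over these items, and put $u=\zeta/\|\zeta\|_2$. The schedule continues with $2k$ copies of $(e_0+u)/\sqrt2$, and then with zeros.

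Attach the noise variables to the scheduled items in advance, so that $\zeta$ is independent of $N$. When $N\le4k$, all $(B-4)k$ nonzero items are used. The span of $e_0$ and $u$ is then invariant under the regularized Gram matrix, which acts on it as
$$\begin{pmatrix}N+k+\Lambda&k\\k&2k+\Lambda\end{pmatrix}.$$
The determinant is at most $18k^2$. Given $(N,\zeta)$, the vector $\sum_ty_tx_t$ has mean $\|\zeta\|_2u$. Hence $|\mathbb E[\hat\theta_0\mid N,\zeta]|\ge\|\zeta\|_2/(18k)$, and
$$\mathbb E\hat\theta_0^2\ge\frac34\cdot\frac{\sigma^2d}{324k}\gtrsim\frac{\sigma^2B^2}n .\qquad∎$$

## C Proof of Theorem 5

**Construction.** Put $\alpha=1/(2m)$, $s^2=1/(100B)$ and $M=\lceil100Be^B\rceil$. On $\{0,1\}^M$, let $\mathcal F$ consist of zero and the functions $f_j(x)=s\,x^{(j)}$, where $x^{(j)}$ is the $j$th coordinate. The noise is standard Gaussian.

Let $P_0$ have independent Bernoulli$(1/B)$ coordinates, and define
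$$P=\alpha P_0+(1-\alpha)\delta_0,\qquad Q_j=\alpha P_0(\,\cdot\mid x^{(j)}=1)+(1-\alpha)\delta_0 .$$
Then $Q_j\le BP$.

**The learning curve.** For $S\sim Q_j^k$, project the responses onto the span of $f_j$. This gives $r(S,\tau)\le\tau^2/k+\max_{i\ne j}\|f_i\|_S^2$.

Each $k\|f_i\|_S^2/s^2$ is binomial with mean $B/2$. By the exponential moment bound, the maximum of these variables has mean at most $\log M+(e-1)B/2\lesssim B$. Hence $\mathcal R_k\lesssim1/k$.

**The lower bound.** Draw $j$ uniformly, and let $f^\star$ be $0$ or $f_j$ with equal probability. With probability $(1-\alpha)^m\ge1/2$, independently of $j$ and of the source data, all unlabeled points are zero. Condition on this event.

Let $X\sim P_0(\,\cdot\mid x^{(j)}=1)$. Let $\Pi_0$ and $\Pi_1$ be the laws of the source data together with $X$, under $f^\star=0$ and $f^\star=f_j$ respectively, averaged over $j$. Let $\Pi$ be the law under $f^\star=0$ with an independent $X\sim P_0$. Since $e^{s^2}-1\le2s^2$ and $n\alpha=2B^3$,
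$$1+\chi^2(\Pi_1\|\Pi)=\frac1{M^2}\sum_{i,j}\mathbb E_{P_0}\big[B^2x^{(i)}x^{(j)}\big]\Big(\mathbb E_Pe^{s^2x^{(i)}x^{(j)}}\Big)^n\le e^{1/25}+\frac{Be^{B/25}}M\le1.06 .$$
Similarly, $\chi^2(\Pi_0\|\Pi)\le B/M\le0.01$. Thus $\mathrm{TV}(\Pi_0,\Pi_1)\le1/2$.

The average risk is therefore at least
$$\frac\alpha4\Big(\mathbb E_{\Pi_0}\hat f^2(X)+\mathbb E_{\Pi_1}(\hat f(X)-s)^2\Big)\ge\frac{\alpha s^2}{32}=\frac B{6400k}.\qquad∎$$

## D Proof of Theorem 6(b)

Put $\alpha=\psi_\gamma(P,Q)/4$ and $B=n\alpha^{1/\gamma}$. We first check that $\Delta_B\ge\alpha$.

- If $B\ge1$, then $4\alpha\le\alpha+\Delta_B$ by the definition of $\psi_\gamma$.
- If $1/2\le B<1$, then $\Delta_B\ge\Delta_1\ge4\alpha-n^{-\gamma}\ge2\alpha$.
- If $B<1/2$, then $\Delta_B\ge1-B>1/2$.

The positive set of the signed measure $Q-BP$ thus has $Q$-mass at least $\alpha$. Let $d=\lceil\alpha^{1-1/\gamma}\rceil\le2\alpha^{1-1/\gamma}$. Since $Q$ is non-atomic, this set contains disjoint subsets $A_1,\dots,A_d$, each of $Q$-mass $\alpha/d$. Each satisfies $P(A_i)\le\alpha/(dB)\le1/n$.

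Let $\mathcal F=\{\sum_i\xi_i\mathbf 1_{A_i}:\xi\in\{-1,1\}^d\}$. The zero estimator and least squares give
$$R_k(\tau)\le\min\{\alpha,\tau^2d/k\}\le\alpha^{1-\gamma}(\tau^2d/k)^\gamma\le(2\tau^2/k)^\gamma ,$$
so $\mathcal R_k\lesssim k^{-\gamma}$.

Now draw the signs uniformly. Each $A_i$ contains no source point with probability at least $(1-1/n)^n\ge1/4$. On that event $\xi_i$ is independent of the data, and the expected loss on $A_i$ is at least $Q(A_i)$. The Bayes risk is therefore at least $\alpha/4=\psi_\gamma(P,Q)/16$. ∎
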